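\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}

\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Irreducible products of characters and finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Products of characters, solvable groups, orbits of linear groups}
\subjclass{20C15, 20D10}

\begin{abstract}
Isaacs conjectured that a finite solvable group is cyclic if it has two
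faithful irreducible characters whose product is irreducible. We construct
a counterexample. It has trivial center, so it also disproves the
conjecture of Adan-Bante, Loukaki and Moret\'o on homogeneous products of
characters. The main step is to find a solvable irreducible linear group
which is the product of the centralizers of two non-zero vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $\chi$ and $\psi$ be faithful
irreducible complex characters of $G$. Following \cite{edith}, write
$\eta(\chi,\psi)$ for the number of distinct irreducible constituents of
$\chi\psi$. This paper is about the extreme case $\eta(\chi,\psi)=1$. Our
notation for characters is that of \cite{isaacs}.

Can the product $\chi\psi$ be irreducible? It can when $G$ is cyclic, and
also when $G=\SL(2,5)$, where the product of the two characters of degree
$2$ is irreducible. For solvable groups, Isaacs proposed the following
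answer (see \cite{isaacs00} and \cite{alm}).

\begin{conjecture}[Isaacs]
If a finite solvable group $G$ has two faithful irreducible characters
whose product is irreducible, then $G$ is cyclic.
\end{conjecture}

He proved in \cite{isaacs00} that a counterexample has Fitting height at
least $4$. Adan-Bante, Loukaki and Moret\'o \cite[Conjecture A]{alm} made a
stronger conjecture: if $G$ is solvable and $\eta(\chi,\psi)=1$, then $\chi$
and $\psi$ vanish outside ${\bf Z}(G)$. They proved it for $p$-groups. For
those groups Adan-Bante \cite{edith} reached the same conclusion whenever
$2\eta(\chi,\psi)\leq p$, and deduced that $\eta(\chi,\psi)$ is either $1$
or greater than $p/2$. (The further gap that she conjectured was disproved
in \cite{lm}.) Our main result shows that both conjectures on solvable
groups are false.

\begin{theoremA}
There exist a finite solvable group $G\neq 1$ with ${\bf Z}(G)=1$ and
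faithful characters $\chi,\psi\in\Irr(G)$ such that $\chi\psi\in\Irr(G)$.
Moreover, $G$ can be chosen to be a $\{2,3\}$-group with a unique minimal
normal subgroup, and $\chi$, $\psi$ and $\chi\psi$ can all be chosen
faithful and monomial.
\end{theoremA}

Since the conjectures hold for $p$-groups, the number of primes in
Theorem A is as small as possible. Theorem A follows by standard Clifford
theory from a result on linear groups.

\begin{theoremB}
There exist a finite $\{2,3\}$-group $H\neq1$, a faithful irreducible
$\F_3H$-module $V$ and non-zero vectors $a,b\in V$ such that
\begin{equation*}
H=\Cent_H(a)\,\Cent_H(b)\qquad\text{and}\qquad
\Cent_H(a+b)=\Cent_H(a)\cap\Cent_H(b).
\end{equation*}
\end{theoremB}

In other words, the sum of the orbits of $a$ and $b$ is a single orbit,
whose length is the product of their lengths. The closest earlier work on
such factorizations that we know is that of Dolfi, Guralnick, Praeger and
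Spiga. They proved that two non-zero vectors in a non-trivial irreducible
module never have orbits of coprime lengths \cite[Theorem 1.2]{dgps}.
Coprime lengths would give $H=\Cent_H(a)\Cent_H(b)$, and Theorem B shows
that this factorization alone is possible, even for solvable groups. By
\cite[Lemma 2.2]{dgps} it cannot occur if the module is self-dual, or if
the characteristic does not divide $|H|$.

The proof of Theorem B has two independent parts. If $H$ contains $-1$ and
$H=\Cent_H(a)\Cent_H(b)$, then every vector in the orbit of $b$ is sent to
its negative by some element fixing $a$. In Section 3 we show that a group
with only this much weaker property can be used to build a group as in
Theorem B. In Section 4 we obtain the weaker property in a group made from
$\GL(2,3)$. The construction is explicit and uses no computer calculation,
but the resulting group is very large. We do not know whether there is a
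counterexample of odd order.

\end{document_placeholder}

\section{Preliminaries}

{\bf Notation.} From now on all groups are finite $\{2,3\}$-groups, and so
are solvable. This class is closed under subgroups, quotients and
extensions, so it contains every group that we construct. Groups act on the
left. A \emph{line} is a subspace of dimension $1$.

Let a group $C$ act on a finite set $J$, not necessarily faithfully. For a
group $S$, the wreath product $S\wr_JC$ consists of the pairs $(s,c)$ with
$s\in S^J$ and $c\in C$, multiplied by the rule
\begin{equation*}
(s,c)(s',c')=\bigl((s_js'_{c^{-1}j})_{j\in J},\,cc'\bigr).
\end{equation*}
If $S$ acts on a set $\Theta$, then $S\wr_JC$ acts on $\Theta\times J$ by
$(s,c)(\theta,j)=(s_{cj}\theta,cj)$. If $M$ is an $S$-module, then
$S\wr_JC$ acts in the same way on the direct sum $M^J$, and it acts on
$\bigotimes_{j\in J}M$ by
$(s,c)\bigotimes_j m_j=\bigotimes_j s_jm_{c^{-1}j}$.

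\begin{lemma}\label{signs}
Let $F$ be a field of odd characteristic, and let
$V=\bigoplus_{i\in\Omega}V_i$ be an $FH$-module. Suppose that $H$ permutes
the summands transitively, and that the stabilizer $H_i$ of $i$ is
irreducible on $V_i$. Let $N=\{\pm1\}^\Omega$ act on $V$ by changing the
signs of the components. Then $V$ is an irreducible module for $N\rtimes H$.
\end{lemma}

\begin{proof}
The projection onto $V_i$ is a linear combination of elements of $N$. So a
non-zero submodule meets some $V_i$ non-trivially. It then contains $V_i$,
and hence all the summands.
\end{proof}

\begin{lemma}\label{tensor}
Let $P$ and $Q$ be $FT$-modules, with $P$ irreducible. Suppose that some
subgroup $B$ of $T$ is trivial on $P$ and absolutely irreducible on $Q$.
Then $P\otimes_FQ$ is irreducible.
\end{lemma}

\begin{proof}
The image of $FB$ in $\End_F(P\otimes Q)$ is $1\otimes\End_F(Q)$. So every
submodule has the form $P'\otimes Q$ for a subspace $P'$ of $P$, and $P'$
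is then $T$-invariant.
\end{proof}

\section{Main Lemma}

\begin{lemma}[Main Lemma]\label{main}
Suppose that we are given $T$, $W$, $u$ and $v$ such that

{\normalfont (3a)} $T$ is a finite $\{2,3\}$-group,

{\normalfont (3b)} $W$ is an irreducible $\F_3T$-module,

{\normalfont (3c)} $u$ and $v$ are non-zero vectors of $W$, and

{\normalfont (3d)} for each $t\in T$ there is some $g\in T$ with $gu=u$ and
$g(tv)=-tv$.

\noindent Then there exist $H$, $V$, $a$ and $b$ as in Theorem B.
\end{lemma}

The proof occupies this section, in which all modules are over $\F_3$. We
shall place copies of $u$ and of $v$ in the summands of an induced module,
and keep track of what happens in the summands that receive both.

A \emph{signed set} $(X,\Pi)$ consists of a group $X$, a finite $X$-set
$\Pi$, and an $X$-module $\bigoplus_{\pi\in\Pi}D_\pi$ in which the $D_\pi$
are lines and $xD_\pi=D_{x\pi}$. An element $x\in X$ \emph{reverses} $\pi$
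if it fixes $\pi$ and acts as $-1$ on $D_\pi$. We call $(X,\Pi)$
\emph{flexible} if every $\pi\in\Pi$ is reversed by an element which fixes
each of the other lines pointwise. The \emph{sum}
$(X,\Pi)\oplus(X',\Pi')$ is the signed set
$(X\times X',\Pi\sqcup\Pi')$, where each factor acts trivially on the
points and the lines belonging to the other. A sum of flexible signed sets
is flexible.

A \emph{system} consists of the following data.
\begin{enumerate}
\item[(i)] A group $H$, with subgroups $K$ and $L$ such that $H=KL$.
\item[(ii)] An $H$-module $V=\bigoplus_{i\in\Omega}V_i$ such that $H$
permutes the summands transitively and $H_i$ is irreducible on $V_i$.
\item[(iii)] A subset $\Omega_A$ of $\Omega$, and lines $A_i\leq V_i$ for
$i\in\Omega_A$ which are permuted by $K$.
\item[(iv)] A subset $\Omega_B$ of $\Omega$, and lines $B_i\leq V_i$ for
$i\in\Omega_B$ which are permuted by $L$.
\end{enumerate}
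The \emph{overlap} of the system is the signed set given by
\begin{equation*}
X=K\cap L,\qquad \Pi=\Omega_A\cap\Omega_B,\qquad D_i=A_i\otimes B_i.
\end{equation*}
A signed set is \emph{realizable} if it is isomorphic to the overlap of
some system. Our aim is to realize a non-empty flexible signed set. The
hypotheses (3a--d) are needed only for the first step.

\begin{claim}\label{start}
There is a realizable signed set $(X,\Pi)$ with $\Pi\neq\emptyset$ in which
every point is reversed by some element of $X$.
\end{claim}

\begin{proof}
Let $H=T\times T$ act on $V=W\otimes\F_3T$ by
$(g,h)(w\otimes t)=gw\otimes gth^{-1}$. Put $\Omega=T$ and
$V_t=W\otimes t$. The stabilizer of $t$ is
$\{(g,t^{-1}gt)\mid g\in T\}$, so (ii) holds. Let $T_1$ and $T_2$ be the
stabilizers in $T$ of the lines $\langle u\rangle$ and $\langle v\rangle$.
Set $\Omega_A=\Omega_B=T$ and
\begin{equation*}
K=T_1\times T,\quad L=T\times T_2,\quad
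A_t=\langle u\otimes t\rangle,\quad B_t=\langle tv\otimes t\rangle.
\end{equation*}
This is a system, with overlap $(T_1\times T_2,T)$. Given $t$, choose $g$
as in (3d). Then $(g,t^{-1}gt)$ lies in $T_1\times T_2$ and fixes $t$. It
acts as $1$ on $A_t$ and as $-1$ on $B_t$, so it reverses $t$.
\end{proof}

\begin{claim}\label{wreath}
If $(X,\Pi)$ is realizable and $C$ acts transitively on $J$, then
$(X\wr_JC,\Pi\times J)$ is realizable. Here the module is the direct sum of
$|J|$ copies of the original one.
\end{claim}

\begin{proof}
In a system with overlap $(X,\Pi)$, replace $H$, $K$ and $L$ by their
wreath products with $C$, replace $V$ by $V^J$, and use the lines $A_i$ and
$B_i$ in every copy of $V$.
\end{proof}

The next claim allows us to discard part of an overlap. Its proof uses the
classical embedding of a group in a wreath product by means of a
transversal.

\begin{claim}\label{thin}
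Let $(X,\Pi)$ be realizable. Let a group $S$ act transitively on a set
$\Theta$, let $\varphi\colon X\to S$ be a homomorphism, and let
$f\colon\Pi\to\Theta$ satisfy $f(x\pi)=\varphi(x)f(\pi)$ for all $x\in X$
and $\pi\in\Pi$. Suppose that $S_0\leq S$ stabilizes a subset $\Theta_0$ of
$\Theta$, and that $S=S_0\,\varphi(X)$. Then the signed set
$(\varphi^{-1}(S_0),f^{-1}(\Theta_0))$, with the same lines $D_\pi$, is
realizable.
\end{claim}

\begin{proof}
Take a system with overlap $(X,\Pi)$. Let $R=H/K$, and let $r_0\in R$ be
the coset $K$. Since $H=KL$, the group $L$ is transitive on $R$, and the
stabilizer of $r_0$ in $L$ is $X$. Choose $l_r\in L$ with $l_rr_0=r$ for
each $r\in R$, and with $l_{r_0}=1$. Put
\begin{equation*}
\widehat H=S\wr_RH,\qquad
\widehat K=\{(s,h)\in\widehat H\mid h\in K,\ s_{r_0}\in S_0\}.
\end{equation*}
For $l\in L$ define $\widehat l=(c(l),l)\in\widehat H$ by
\begin{equation*}
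c(l)_r=\varphi\bigl(l_r^{-1}\,l\,l_{l^{-1}r}\bigr).
\end{equation*}
The argument of $\varphi$ fixes $r_0$, and so lies in $X$. Since
$c(ll')_r=c(l)_r\,c(l')_{l^{-1}r}$, the map $l\mapsto\widehat l$ is an
isomorphism of $L$ onto a subgroup $\widehat L$ of $\widehat H$. For
$x\in X$ we have $c(x)_{r_0}=\varphi(x)$. So this isomorphism carries
$X_0=\varphi^{-1}(S_0)$ onto $\widehat K\cap\widehat L$. As
$S=S_0\varphi(X)$, we obtain
\begin{equation*}
|\widehat L:\widehat K\cap\widehat L|=|L:X|\,|X:X_0|=|R|\,|S:S_0|
=|\widehat H:\widehat K|.
\end{equation*}
Thus $\widehat H=\widehat K\widehat L$.

Next we define the module. For $i\in\Omega$ put
$R_i=\{hK\in R\mid h^{-1}i\in\Omega_A\}$. This makes sense because
$\Omega_A$ is $K$-invariant, and $R_{hi}=hR_i$ for all $h\in H$. Let
$\widehat\Omega$ be the set of pairs $(i,\theta)$ with $i\in\Omega$ and
$\theta\in\Theta^{R_i}$. The group $\widehat H$ acts on it by
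\begin{equation*}
(s,h)(i,\theta)=(hi,\theta'),\qquad
\text{where }\theta'_r=s_r\theta_{h^{-1}r}\text{ for }r\in R_{hi}.
\end{equation*}
Let $\widehat V$ be the direct sum of spaces $V_{(i,\theta)}$, each a copy
of the corresponding $V_i$. We let $(s,h)$ map $V_{(i,\theta)}$ to
$V_{(hi,\theta')}$ as $h$ maps $V_i$ to $V_{hi}$. The base group $S^R$ is
transitive on each $\Theta^{R_i}$. Hence $\widehat H$ is transitive on
$\widehat\Omega$, and the stabilizer of $(i,\theta)$ projects onto $H_i$.
So (ii) holds.

If $i\in\Omega_A$, then $r_0\in R_i$. Put
\begin{equation*}
\widehat\Omega_A=\{(i,\theta)\mid i\in\Omega_A,\ \theta_{r_0}\in\Theta_0\},
\end{equation*}
and take the copy of $A_i$ in each of these summands. These lines are
permuted by $\widehat K$.

If $i\in\Omega_B$ and $r\in R_i$, then
$l_r^{-1}i\in\Omega_A\cap\Omega_B=\Pi$. So we may define
$\theta^i\in\Theta^{R_i}$ by $\theta^i_r=f(l_r^{-1}i)$. Put
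\begin{equation*}
\widehat\Omega_B=\{(i,\theta^i)\mid i\in\Omega_B\},
\end{equation*}
and take the copy of $B_i$ in each of these summands. For $l\in L$ and
$r\in R_{li}$ we have
\begin{equation*}
c(l)_r\,\theta^i_{l^{-1}r}
=\varphi\bigl(l_r^{-1}\,l\,l_{l^{-1}r}\bigr)\,f\bigl(l_{l^{-1}r}^{-1}\,i\bigr)
=f(l_r^{-1}li)=\theta^{li}_r.
\end{equation*}
So $\widehat l\,(i,\theta^i)=(li,\theta^{li})$, and $\widehat L$ permutes
these lines.

We have built a system. Since $\theta^i_{r_0}=f(i)$ for $i\in\Pi$, the set
$\widehat\Omega_A\cap\widehat\Omega_B$ consists of the pairs $(i,\theta^i)$
with $i\in f^{-1}(\Theta_0)$. For $x\in X_0$, the element $\widehat x$ acts
on the copies of $A_i$ and $B_i$ just as $x$ acts on $A_i$ and $B_i$. So
the overlap is the required one.
\end{proof}

We apply Claim \ref{thin} in two ways. The first makes different orbits
independent of each other, and the second does the same for the points of
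one orbit.

\begin{claim}\label{separate}
Let $(X,\Pi)$ be realizable, and let $n$ be a power of $2$. Suppose that
$\Pi$ is the disjoint union of $X$-invariant subsets $\Pi_m$, for
$m\in\mathbb Z/n\mathbb Z$, some of which may be empty. Then
$\bigoplus_m(X,\Pi_m)$ is realizable.
\end{claim}

\begin{proof}
Let $C=\mathbb Z/n\mathbb Z$ act regularly on $J=C$. By Claim
\ref{wreath}, $(X\wr_JC,\Pi\times J)$ is realizable. Apply Claim \ref{thin}
to it with $S=\Theta=C$ and $S_0=\Theta_0=\{0\}$, where $\varphi$ is the
projection onto $C$ and $f(\pi,j)=j-m$ for $\pi\in\Pi_m$. What remains is
the group $X^J$ acting on the union of the sets $\Pi_m\times\{m\}$.
\end{proof}

\begin{claim}\label{oneorbit}
Suppose that $(X,\Pi)\oplus(X',\Pi')$ is realizable, that $X$ is transitive
on $\Pi$, and that some element of $X$ reverses a point $\pi\in\Pi$. Then
there is a flexible signed set $(Y,\Pi^*)$ with $|\Pi^*|=|\Pi|$ such that
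$(Y,\Pi^*)\oplus(X',\Pi')$ is realizable.
\end{claim}

\begin{proof}
Let $J$ be the $X$-set $\Pi$. Let $C=X^J$ act on $J$ through its coordinate
at $\pi$, so that $c$ sends $j$ to $c_\pi j$. This action is transitive. By
Claim \ref{wreath}, the group $\widetilde X=(X\times X')\wr_JC$ and the set
$(\Pi\times J)\sqcup(\Pi'\times J)$ form a realizable signed set. We write
the elements of $\widetilde X$ as $(x,x',c)$, with $x\in X^J$,
$x'\in(X')^J$ and $c\in C$.

The group $S_1=X\wr_JX$ is transitive on $\Pi\times J$. Let $S$ be the
wreath product of $S_1$ with a group of order $2$. It is transitive on
$\Theta=\Pi\times J\times\{1,2\}$. Define a homomorphism
$\varphi\colon\widetilde X\to S_1\times S_1\leq S$ by
\begin{equation*}
\varphi(x,x',c)=\bigl((x,c_\pi),\,(c,1)\bigr).
\end{equation*}
For $\rho\in\Pi$, $\rho'\in\Pi'$ and $j\in J$, define
\begin{equation*}
f(\rho,j)=(\rho,j,1)\qquad\text{and}\qquad f(\rho',j)=(j,\pi,2).
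\end{equation*}
The map $f$ is equivariant. This is clear on $\Pi\times J$. On
$\Pi'\times J$ it holds because $(x,x',c)$ changes $j$ to $c_\pi j$, while
$(c,1)\in S_1$ sends $(j,\pi)$ to $(c_\pi j,\pi)$.

Let $\Theta_0=\{\pi\}\times J\times\{1,2\}$, and let $S_0$ be its
stabilizer in $S$. Every image of $\Theta_0$ under $S$ meets each set
$\Pi\times\{j\}\times\{m\}$ in exactly one point. The group
$\varphi(\widetilde X)$ is transitive on the subsets of $\Theta$ with this
property. Indeed, we can first use an element $\varphi(1,1,c)$ to move the
points with $m=2$ to any prescribed positions. We can then use an element
$\varphi(x,1,1)$ to do the same for $m=1$, without moving the points with
$m=2$. Hence $S=\varphi(\widetilde X)S_0=S_0\varphi(\widetilde X)$.

By Claim \ref{thin} we can realize the signed set whose group and points
are
\begin{equation*}
\widetilde X_0=\{(x,x',c)\mid x,c\in(X_\pi)^J\}\qquad\text{and}\qquad
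(\{\pi\}\times J)\sqcup(\Pi'\times\{\pi\}),
\end{equation*}
where $X_\pi$ is the stabilizer of $\pi$. Put $\Pi^*=\{\pi\}\times J$.
Every element of $\widetilde X_0$ fixes the index $\pi\in J$. So
$\widetilde X_0$ is the direct product of
$Y=\{(x,x',c)\in\widetilde X_0\mid x'_\pi=1\}$ and the copy of $X'$ in the
coordinate $\pi$. The group $Y$ is trivial on the points and lines of
$\Pi'\times\{\pi\}$, and this copy of $X'$ is trivial on those of $\Pi^*$.
Thus our signed set is $(Y,\Pi^*)\oplus(X',\Pi')$. Finally, $Y$ contains
all $(x,1,1)$ with $x\in(X_\pi)^J$, and some element of $X_\pi$ reverses
$\pi$. So $(Y,\Pi^*)$ is flexible.
\end{proof}

\begin{claim}\label{factor}
There exist a group $H_1$, an irreducible $H_1$-module $V_1$ and non-zero
vectors $a_1,b_1\in V_1$ such that $H_1=\Cent_{H_1}(a_1)\Cent_{H_1}(b_1)$
and some element of $H_1$ acts as $-1$ on $V_1$.
\end{claim}

\begin{proof}
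Start with the signed set of Claim \ref{start}. Apply Claim \ref{separate}
to its partition into orbits, adding empty parts until their number is a
power of $2$. Then apply Claim \ref{oneorbit} to each non-empty summand in
turn. The empty summands are flexible already. We obtain a system whose
overlap $(X,\Pi)$ is flexible and non-empty. We use the notation of
(i)--(iv) for this system.

Let $N=\{\pm1\}^\Omega$, $H_1=N\rtimes H$ and $V_1=V$. Then $V_1$ is
irreducible by Lemma \ref{signs}, and $N$ contains $-1$. Let $a_1$ be a sum
of non-zero vectors, one from each line $A_i$, and define $b_1$ similarly
using the lines $B_i$. Write $C_a$ and $C_b$ for their centralizers in
$H_1$. A line over $\F_3$ has only two non-zero vectors, so
$Ka_1\subseteq Na_1$ and $Lb_1\subseteq Nb_1$. Hence $K\leq C_aN$ and
$L\leq NC_b$, and
\begin{equation*}
H_1=KNL=C_aNC_b.
\end{equation*}
It is therefore enough to show that every $n\in N$ lies in $C_aC_b$.

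By flexibility there is some $x\in X$ which fixes each $i\in\Pi$ and acts
on $A_i\otimes B_i$ as $n_i$. Write $xa_1=n'a_1$ and $xb_1=n''b_1$ with
$n',n''\in N$. Then $n'_in''_i=n_i$ for all
$i\in\Pi=\Omega_A\cap\Omega_B$. So there is some $m\in N$ which agrees with
$n'$ on $\Omega_A$ and with $nn''$ on $\Omega_B$. We have $mxa_1=a_1$ and
$mxb_1=nb_1$. Thus $n\in mxC_b\subseteq C_aC_b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Take $H_1$, $V_1$, $a_1$ and $b_1$ from Claim \ref{factor}. The group
$\Cent_{H_1}(a_1)$ is transitive on the orbit $H_1b_1$, which contains
$-b_1$. In particular, $a_1$ and $b_1$ are linearly independent.

Let $V$ be the space of $2\times2$ arrays with entries in $V_1$. Let
$H\leq\GL(V)$ be generated by the entrywise action of $H_1$, the
interchange of the rows, the interchange of the columns, and the changes of
sign of single entries. By Lemma \ref{signs}, $H$ is irreducible. Put
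\begin{equation*}
a=\begin{pmatrix}a_1&a_1\\0&0\end{pmatrix},\qquad
b=\begin{pmatrix}b_1&0\\b_1&0\end{pmatrix},\qquad\text{so that}\quad
a+b=\begin{pmatrix}a_1+b_1&a_1\\b_1&0\end{pmatrix}.
\end{equation*}
The orbit of $b$ consists of the arrays in which one column is zero and the
other has entries $w$ and $\pm w$, with $w\in H_1b_1$. Now $\Cent_H(a)$
contains the image of $\Cent_{H_1}(a_1)$, the interchange of the columns,
and the changes of sign in the second row. So it is transitive on this
orbit, and $H=\Cent_H(a)\Cent_H(b)$.

Suppose that $h\in H$ fixes $a+b$. It fixes the position of the only zero
entry, so it interchanges neither the rows nor the columns. Hence there is
some $g\in H_1$ such that $h$ acts as $g$ on the upper left entry and as
$\pm g$ on each of the others. It follows that $ga_1=\pm a_1$,
$gb_1=\pm b_1$ and $g(a_1+b_1)=a_1+b_1$. By linear independence, $g$ fixes
$a_1$ and $b_1$. As $h$ also fixes the upper right and lower left entries
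of $a+b$, it fixes both $a$ and $b$. Thus
$\Cent_H(a+b)=\Cent_H(a)\cap\Cent_H(b)$.
\end{proof}

\section{An example}

\begin{proposition}\label{example}
There exist $T$, $W$, $u$ and $v$ satisfying {\normalfont (3a--d)}.
\end{proposition}

In this section $F=\F_9$, and modules and tensor products are over $F$
unless we say otherwise. Let $U=\F_3^2$ be the space of column vectors,
with standard basis $e_1,e_2$. Let $\Gamma=\GL(2,3)$, and let $B$ be its
subgroup of upper triangular matrices. Set
\begin{equation*}
E_0=\{(g,h)\in\Gamma\times\Gamma\mid\det g=\det h\}
\qquad\text{and}\qquad E=E_0\rtimes\langle\tau\rangle,
\end{equation*}
where the involution $\tau$ interchanges the two coordinates. We shall use
two $E$-modules.

The first is the space $M$ of $2\times2$ matrices over $F$, with
\begin{equation*}
(g,h)s=gsh^\tr\qquad\text{and}\qquad \tau s=s^\tr.
\end{equation*}
As a module for $\SL(2,3)\times\SL(2,3)$ it is the outer tensor product of
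two natural modules, so it is absolutely irreducible. For $\epsilon=\pm1$,
let $\Sigma_\epsilon$ be the set of matrices with entries in $\F_3$ and
determinant $\epsilon$. Both sets are $E$-invariant.

\begin{claim}\label{transitive}
There is a non-zero $w\in M$ such that the stabilizer $E_w$ of the line
$Fw$ in $E$ is transitive on $\Sigma_1$ and on $\Sigma_{-1}$.
\end{claim}

\begin{proof}
Let $C\leq\Gamma$ be the multiplicative group of a field of $9$ matrices.
It has a common eigenvector $z\in F^2$. Put $w=e_1z^\tr$. Then $E_w$
contains $E_0\cap(B\times C)$.

Let $s,s'\in\Sigma_\epsilon$. The group $C'=sC^\tr s^{-1}$ is again the
multiplicative group of a field of $9$ matrices, so it is transitive on the
non-zero vectors of $U$. Hence $\Gamma=BC'$. Write
$s's^{-1}=g\cdot sh^\tr s^{-1}$ with $g\in B$ and $h\in C$. Then
$s'=gsh^\tr$, and taking determinants shows that $(g,h)\in E_0$.
\end{proof}

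To define the second module, let $E$ act on $U\times U$ by
$(g,h)(x,y)=(gx,hy)$ and $\tau(x,y)=(y,x)$. Let $P_1$ be the space of
functions $U\times U\to F$ which are odd in the first variable and
$\F_3$-linear in the second. Let $P_2$ be the space of those which are
$\F_3$-linear in the first variable and odd in the second. Let $P$ be the
external direct sum $P_1\oplus P_2$, with the action
\begin{equation*}
e(f_1,f_2)=(f_1\circ e^{-1},f_2\circ e^{-1})\quad(e\in E_0),\qquad
\tau(f_1,f_2)=(f_2\circ\tau,f_1\circ\tau).
\end{equation*}

For $\phi\in M^*$, the function $f_\phi(x,y)=\phi(xy^\tr)$ is bilinear, so
it lies in both $P_1$ and $P_2$. The map $\phi\mapsto(f_\phi,f_\phi)$ is a
non-zero $E$-homomorphism $M^*\to P$. Since $\Hom_F(M^*,P)\cong P\otimes M$,
we conclude that
\begin{equation}\label{iota}
\text{$E$ fixes a non-zero vector $\iota\in P\otimes M$.}
\end{equation}

For each of the four lines $\ell$ of $U$, let $P_{1,\ell}\leq P_1$ consist
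of the functions supported on $\ell\times U$, and let $P_{2,\ell}\leq P_2$
consist of those supported on $U\times\ell$. Then $P$ is the direct sum of
these eight subspaces of dimension $2$, and $E$ permutes them transitively.
The subgroup $1\times\SL(2,3)$ stabilizes $P_{1,\ell}$ and is irreducible
on it. Let $N=\{\pm1\}^8$ be the group of sign changes of the eight
summands. By Lemma \ref{signs}, $P$ is an irreducible module for
\begin{equation*}
T_0=N\rtimes E.
\end{equation*}

Define $\delta\colon U\to\F_3$ by $\delta(\pm e_1)=\pm1$ and $\delta(x)=0$
for all other $x$. Let $f(x,y)=\delta(x)y_2$, where $y_2$ is the second
coordinate of $y$. For $\epsilon=\pm1$ put
\begin{equation*}
p_\epsilon=(f,\ \epsilon f\circ\tau)\in P.
\end{equation*}
This vector has non-zero components in exactly two summands, namely
$P_{1,\ell}$ and $P_{2,\ell}$ with $\ell=\langle e_1\rangle$. The
stabilizer in $E$ of this pair of summands is
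\begin{equation*}
Y=\bigl(E_0\cap(B\times B)\bigr)\rtimes\langle\tau\rangle.
\end{equation*}
An element $(g,h)\in Y$ multiplies $f$ by $g_{11}h_{22}$ and $f\circ\tau$
by $g_{22}h_{11}$. These two signs are equal, since their product is
$\det g\det h=1$. Thus
\begin{equation}\label{eigen}
(g,h)p_\epsilon=g_{11}h_{22}\,p_\epsilon\quad\text{for }(g,h)\in Y,
\qquad\text{and}\qquad \tau p_\epsilon=\epsilon p_\epsilon.
\end{equation}

Let $\mathcal O$ be the $T_0$-orbit of $p_1$. We have
$Np_1=\{\pm p_1,\pm p_{-1}\}$, and $(-I,I)\in E_0$ acts as $-1$ on $P$. So
$\mathcal O=Ep_1\cup Ep_{-1}$. These two $E$-orbits are distinct, because an
element of $E$ carrying $p_1$ to $p_{-1}$ would lie in $Y$, contrary to
\eqref{eigen}. We may therefore define $\epsilon(p)=\pm1$ for
$p\in\mathcal O$ by the condition $p\in Ep_{\epsilon(p)}$. This function is
$E$-invariant, and $\epsilon(-p)=\epsilon(p)$.

\begin{claim}\label{key}
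If $p\in\mathcal O$ and $s\in\Sigma_{\epsilon(p)}$, then there is some
$y\in E$ with $ys=s$ and $yp=-p$.
\end{claim}

\begin{proof}
We may replace $(p,s)$ by any pair in its $E$-orbit, so assume that
$p=p_\epsilon$ and $\det s=\epsilon$. By \eqref{eigen}, the pairs $(g,h)$
of upper unitriangular matrices fix $p$. They allow us to add a multiple of
the second row of $s$ to the first row, and a multiple of the second column
to the first column.

If $s_{22}\neq0$, we may thus assume that $s$ is diagonal. Let $d$ be the
diagonal matrix with entries $1$ and $-1$. Then $y=(d,d)$ fixes $s$, and
$yp=-p$ by \eqref{eigen}.

If $s_{22}=0$, then $s_{21}\neq0$, and we may assume that $s_{11}=0$ too.
Now $\epsilon=\det s=-s_{12}s_{21}$, so that $s^\tr=-\epsilon s$. Hence
$y=(-\epsilon I,I)\tau$ fixes $s$, and \eqref{eigen} gives
$yp=-\epsilon^2p=-p$.
\end{proof}

The group $T_0\times E$ is irreducible on $P\otimes M$, and its diagonal
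subgroup $E$ fixes $\iota$ and contains an element negating $p\otimes s$
whenever $\det s=\epsilon(p)$. But $N$ changes $\epsilon(p)$ without
changing $\det s$. We get around this by using one copy of $M$ for each
coset of $E$ in $T_0$.

\begin{proof}[Proof of Proposition \ref{example}]
Let $R=T_0/E$, and let $r_0\in R$ be the coset $E$. For $r=tE\in R$ and
$p\in\mathcal O$, set $\epsilon(r,p)=\epsilon(t^{-1}p)$. This is well
defined, and
\begin{equation}\label{invariant}
\epsilon(tr,tp)=\epsilon(r,p)=\epsilon(r,-p)\qquad\text{for all }t\in T_0.
\end{equation}
Put
\begin{equation*}
T=F^\times\times(E\wr_RT_0)\qquad\text{and}\qquad
W=P\otimes\bigotimes_{r\in R}M.
\end{equation*}
Here $F^\times$ acts by scalars. The wreath product acts on $P$ through its
quotient $T_0$, and on $\bigotimes_rM$ as in Section 2. Its base group
$E^R$ is trivial on $P$ and absolutely irreducible on $\bigotimes_rM$. So
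$W$ is an irreducible $FT$-module by Lemma \ref{tensor}. Since $T$ contains
the scalars $F^\times$, it is also irreducible as an $\F_3T$-module. Thus
(3a) and (3b) hold.

With $\iota$ as in \eqref{iota} and $w$ as in Claim \ref{transitive}, let
\begin{equation*}
u=\iota\otimes\bigotimes_{r\neq r_0}w,
\end{equation*}
where $\iota$ occupies the factor $P$ and the copy of $M$ indexed by $r_0$.
Let $\mathcal V$ be the set of all vectors
\begin{equation}\label{vprime}
v'=c\,p\otimes\bigotimes_{r\in R}s_r,\qquad\text{with }c\in F^\times,\
p\in\mathcal O\text{ and }s_r\in\Sigma_{\epsilon(r,p)}.
\end{equation}
This set is invariant under $F^\times$ and $E^R$, and by \eqref{invariant}
it is invariant under $T_0$. Choose any $v\in\mathcal V$. Then (3c) holds.
To prove (3d), it suffices to find for each $v'$ as in \eqref{vprime} an
element of $T$ which fixes $u$ and negates $v'$.

Fix matrices $\sigma_1\in\Sigma_1$ and $\sigma_{-1}\in\Sigma_{-1}$. By
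Claim \ref{transitive} there is some $k\in E^R$ such that $k_{r_0}=1$,
while $k_r\in E_w$ and $k_rs_r=\sigma_{\epsilon(r,p)}$ for all $r\neq r_0$.
The vector $ku$ is a scalar multiple of $u$. So if $g$ fixes $u$ and
negates $kv'$, then $k^{-1}gk$ fixes $u$ and negates $v'$. Hence we may
assume that
\begin{equation*}
s_r=\sigma_{\epsilon(r,p)}\qquad\text{for all }r\neq r_0.
\end{equation*}

Since $\epsilon(r_0,p)=\epsilon(p)$, Claim \ref{key} gives us some $y\in E$
with $ys_{r_0}=s_{r_0}$ and $yp=-p$. Let $g=(k',y)\in E\wr_RT_0$, where
$k'_{r_0}=y$ and $k'_r=1$ for $r\neq r_0$. As $y$ fixes $r_0$, the element
$g$ acts as $y$ on both $P$ and the copy of $M$ indexed by $r_0$, and it
merely permutes the other tensor factors. Hence $gu=u$ by \eqref{iota}. For
$r\neq r_0$, equation \eqref{invariant} gives
\begin{equation*}
\epsilon(y^{-1}r,p)=\epsilon(r,yp)=\epsilon(r,-p)=\epsilon(r,p),
\end{equation*}
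so that $s_{y^{-1}r}=s_r$. Thus $g$ fixes $\bigotimes_rs_r$ and negates
$p$. Therefore $gv'=-v'$.
\end{proof}

\section{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem B]
Apply Lemma \ref{main} to the group given by Proposition \ref{example}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H$, $V$, $a$ and $b$ be as in Theorem B. Let $A=\Hom(V,\F_3)$ be the
dual module, and set $G=A\rtimes H$. This is a $\{2,3\}$-group, so it is
solvable. Since $A$ is a faithful irreducible $H$-module and $H\neq1$, the
subgroup $A$ is a non-central minimal normal subgroup of $G$ with
$\Cent_G(A)=A$. Hence it is the only minimal normal subgroup of $G$, and
${\bf Z}(G)=1$.

Let $\omega$ be a primitive complex cube root of unity. For $v\in V$, the
linear character $\phi\mapsto\omega^{\phi(v)}$ of $A$ has inertia group
$I_v=A\,\Cent_H(v)$. Let $\lambda_v$ be its extension to $I_v$ which is
trivial on $\Cent_H(v)$. By the Clifford correspondence
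\cite[Theorem 6.11]{isaacs}, the monomial character $\chi_v=(\lambda_v)^G$
is irreducible. If $v\neq0$, then its kernel does not contain $A$, so it is
faithful.

Theorem B gives $G=I_aI_b$ and $I_a\cap I_b=I_{a+b}$. In particular
$a+b\neq0$, since $I_a\neq G$. On $I_{a+b}$ we have
$\lambda_a\lambda_b=\lambda_{a+b}$. There is just one $(I_a,I_b)$-double
coset in $G$, so Mackey's formula gives
$(\chi_b)_{I_a}=((\lambda_b)_{I_{a+b}})^{I_a}$. Therefore
\begin{equation*}
\chi_a\chi_b=\bigl(\lambda_a\,(\chi_b)_{I_a}\bigr)^G
=\bigl((\lambda_a)_{I_{a+b}}(\lambda_b)_{I_{a+b}}\bigr)^G
=(\lambda_{a+b})^G=\chi_{a+b}.
\end{equation*}
So the theorem holds with $\chi=\chi_a$ and $\psi=\chi_b$.
\end{proof}

The group $G$ is not cyclic, so Isaacs' conjecture fails. Also
$\eta(\chi,\psi)=1$, while no irreducible character of a non-trivial group
vanishes on all non-identity elements. So neither $\chi$ nor $\psi$
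vanishes outside ${\bf Z}(G)=1$, and Conjecture A of \cite{alm} fails as
well.

\end{document}
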